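\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Sound-soft obstacles with disjoint boundaries, nonuniqueness from one plane wave}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Schiffer's problem asks whether a sound-soft obstacle in $\R^d$ is determined by the far-field pattern of one plane wave. In the recent counterexamples the two obstacles share a reflector, and Wu and Yang asked whether obstacles with equal data must always have a component in common. We show that they need not. For every $d\ge2$ and every plane wave we construct two obstacles with real analytic boundaries and the same far-field pattern, such that one is compactly contained in the other and their boundaries are arbitrarily many wavelengths apart. The obstacles have finitely many components.
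\end{abstract}

{\small{\bf Keywords}: inverse obstacle scattering, Schiffer's problem, multiple scattering.}

{\small{\bf 2020 Mathematics Subject Classification}: 35R30, 35P25, 35J05.}

\section{Introduction}

Consider a homogeneous acoustic medium which fills $\R^d$, $d\ge2$, outside an unknown sound-soft obstacle $D$. A plane wave with wavenumber $k>0$ and direction $\omega_0$ produces a total field $U$ which solves
\begin{equation}\label{scatt}
\left\{
\begin{array}{ll}
\Delta U+k^2U=0, & \mbox{in }\R^d\setminus\overline D,\\
U=0, & \mbox{on }\partial D,\\
U=e^{ik\omega_0\cdot x}+U^s, & U^s\mbox{ outgoing}.
\end{array}
\right.
\end{equation}
Outgoing means that $U^s$ satisfies the Sommerfeld radiation condition. The far-field pattern $U_D^\infty$ is defined by
\[
U^s(x)=|x|^{-\frac{d-1}2}e^{ik|x|}\big(U_D^\infty(x/|x|)+o(1)\big),\qquad |x|\to\infty .
\]
The inverse problem is to find $D$ from $U^\infty_D$, for a single $k$ and a single $\omega_0$.

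Schiffer proved uniqueness when infinitely many directions are used \cite{LP,CK}. One wave is enough for small obstacles, by Colton and Sleeman \cite{CS} and Gintides \cite{G}, and for obstacles which are close to each other, by Stefanov and Uhlmann \cite{SU}. It is also enough for polyhedra \cite{CY,AR,LZ} and for nowhere analytic boundaries \cite{HNS}. The history is told in \cite{CK2}.

Without such restrictions uniqueness fails. This was recently shown by Wu and Yang \cite{WY} for $d=2,3$ and by Yin \cite{Y} for $d=2$. Their obstacles are $M\cup E^-$ and $M\cup E^+$, where $E^-\subset\subset E^+$. The sets $E^\pm$ scatter a certain special field in the same way, and the common part $M$ converts the plane wave into that field. In \cite{WY} $M$ is a large reflector, and in \cite{Y} it is a ring of small disks. Both constructions rely on the fact that $M$ belongs to both obstacles and can therefore be designed freely. Wu and Yang \cite[Section 7]{WY} ask whether this is unavoidable: \emph{must two obstacles with the same far-field pattern for one plane wave share a connected component?}

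We prove that the answer is negative in every dimension. The boundaries of the two obstacles may be disjoint, and even as far apart as we wish. In such an example no component can be designed freely. Each one needs the special illumination, and it has to receive it from other components which need it as well.

The proof has three steps.

\medskip
\noindent{\bf First step}
\medskip

We work in the plane with $k=1$. For a one-parameter family of annuli, the inner and the outer disk scatter the wave $\psi_1=J_1(r)e^{i\theta}$ identically. This persists for all incident fields near $\psi_1$ if both circles are deformed (Theorem \ref{local}). For a fixed annulus this fact is due to \cite[Theorem 3.3]{WY} and \cite[Proposition 1]{Y}. We need it with smooth dependence on the inner radius $a$, and with a perturbation of the equation which accounts for $d\ge3$. We also need to know which far fields can be produced by changing the incident field and $a$ (Proposition \ref{response}).

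\medskip
\noindent{\bf Second step}
\medskip

We add many auxiliary plane waves to the given one. The resulting almost periodic field is close to a multiple of $\psi_1$ around infinitely many points, and we put a nested pair at finitely many of them. We show that the total far field of these pairs can be given \emph{arbitrary} values in the auxiliary directions. Moreover, by adjusting the radii $a$, these values can be kept exactly constant when the illumination is perturbed (Proposition \ref{rich}). This is the main point of the proof. Its difficulty is that the phases of the auxiliary waves at a chosen point are not free, since their sum has to reproduce $\psi_1$.

\medskip
\noindent{\bf Third step}
\medskip

We remove the auxiliary waves, two opposite directions at a time. Since cylindrical waves decay like $r^{-1/2}$, a row of $n$ sources with spacing $n$, radiating in phase along the row, creates on itself two plane waves of order one. Their amplitudes are $\sqrt t$ and $\sqrt{1-t}$, where $t\in[0,1]$ is the relative position in the row. A row of the configurations already built can thus supply two of the waves which they need (Proposition \ref{removal}). Forming rows of rows, we are finally left with the given plane wave alone. Schauder's theorem then yields an exact solution.

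\section{The main results}

\subsection{Notation and definitions}

\begin{definition}
An \emph{obstacle} is a finite union of bounded $C^2$ domains in $\R^d$ with pairwise disjoint closures, whose exterior is connected.
\end{definition}

This is the class considered in \cite{WY}. For such $D$, problem \eqref{scatt} has a unique solution \cite{CK}.

Points of the plane are denoted by $X=(X_1,X_2)$, or by $X_1+iX_2=re^{i\theta}$. Unit vectors are identified with their angles, and $B_\rho$ is the disk $\{r<\rho\}$. We set
\[
\mathcal P_\rho=\{X\in\C^2:\ |X_1+iX_2|<\rho,\ |X_1-iX_2|<\rho\},
\]
so that $\mathcal P_\rho\cap\R^2=B_\rho$. We let $\mathcal H$ be the space of bounded holomorphic functions on $\mathcal P_\rho$, with the supremum norm. The number $\rho$ will be fixed in Theorem \ref{local}. We write $H_n=H_n^{(1)}$ and
\[
\psi_n=J_n(r)e^{in\theta},\qquad e_\omega(X)=e^{i\omega\cdot X},\qquad p(X)=e^{iX_1}.
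\]
These functions are entire on $\C^2$, and the power series of $J_n$ gives
\begin{equation}\label{psin}
\|\psi_n\|_{\mathcal H}\le C^{|n|+1}/|n|!\,.
\end{equation}
For a complex measure $\nu$ on the unit circle, the Jacobi--Anger formula reads
\begin{equation}\label{JA}
\int e_\omega\,d\nu(\omega)=\sum_{n\in\mathbb Z}i^n\hat\nu(n)\psi_n,\qquad \hat\nu(n)=\int e^{-in\theta}d\nu(\theta).
\end{equation}
The standard facts on Bessel functions used below are in \cite[Chapter 10]{DLMF} and \cite[\S\S13.73--13.74]{W}.

\subsection{Axisymmetric fields}\label{axi}

Let $d\ge3$ and $\eps>0$. With $x=(x_1,x')\in\R\times\R^{d-1}$, $x'\ne0$, we associate the point $X=(x_1,|x'|-1/\eps)$ of the half plane $\Pi_\eps=\{X_2>-1/\eps\}$. An axisymmetric function $U$ solves $\Delta U+U=0$ off the axis if and only if
\begin{equation}\label{lift}
u=(1+\eps X_2)^{\frac{d-2}2}U
\end{equation}
solves $\mathcal L_\eps u=0$, where
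\[
\mathcal L_\eps=\Delta+1+q_\eps,\qquad q_\eps(X)=-\frac{(d-2)(d-4)\eps^2}{4(1+\eps X_2)^2}.
\]
The wave $e^{ix_1}$ corresponds to $p_\eps=(1+\eps X_2)^{(d-2)/2}p$. Let $\Gamma_d(|x|)$ be the outgoing fundamental solution of $-\Delta-1$ in $\R^d$. Integrating it over the orbits of the rotations about the axis, we obtain the symmetric fundamental solution of $-\mathcal L_\eps$
\begin{equation}\label{Geps}
G_\eps(X,X')=\beta^{d-2}\int_{\Sigma_\eps}\Gamma_d\Big(\sqrt{Q+\beta^2|z|^2}\Big)\,dS(z).
\end{equation}
Here $Q=(X-X')\cdot(X-X')$, $\beta^2=(1+\eps X_2)(1+\eps X_2')$, and $\Sigma_\eps\subset\R^{d-1}$ is a sphere of radius $1/\eps$ through the origin. Under \eqref{lift}, the potential $G_\eps\mu=\int G_\eps(\cdot,X')d\mu(X')$ of a measure with compact support in $\Pi_\eps$ corresponds to an outgoing potential in $\R^d$. A translation by $y\in\R^2$ turns $\mathcal L_\eps,G_\eps$ into $\mathcal L_{\eps'},G_{\eps'}$, with $\eps'=\eps/(1+\eps y_2)$.

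For $\eps=0$ we put $\Pi_0=\R^2$, $\mathcal L_0=\Delta+1$, $p_0=p$ and $G_0=\frac i4H_0(\sqrt Q)$. When $d=2$, only the value $\eps=0$ is considered.

\subsection{The main results}

\begin{theorem}\label{main}
Let $d\ge2$, $k>0$, $\omega_0\in S^{d-1}$ and $\ell>0$. There exist $n\ge1$ and bounded domains $D_j^-\subset\subset D_j^+\subset\R^d$, $j=1,\dots,n$, with real analytic boundaries, such that the following hold.
\begin{description}
\item[i)] The sets $\overline{D_j^+}$ are pairwise disjoint, and any two of the $2n$ hypersurfaces $\partial D_j^\pm$ are at distance greater than $\ell$.
\item[ii)] For each of the $2^n$ choices of signs, $D_1^{\pm}\cup\dots\cup D_n^{\pm}$ is an obstacle. All these obstacles have the same far-field pattern for the incident wave $e^{ik\omega_0\cdot x}$.
\end{description}
If $d=2$ the domains are strictly convex. If $d\ge3$ they are obtained by rotating strictly convex plane domains about an axis parallel to $\omega_0$ which does not meet them.
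\end{theorem}

Taking all signs equal, we obtain the answer to the question of Wu and Yang.

\begin{corollary}
For every $d\ge2$, every plane wave and every $\ell>0$ there exist obstacles $D^-$, $D^+$ with real analytic boundaries such that
\[
\overline{D^-}\subset D^+,\qquad \operatorname{dist}(\partial D^-,\partial D^+)>\ell,\qquad U^\infty_{D^-}=U^\infty_{D^+}.
\]
\end{corollary}

\begin{remark}
The number $n$ given by the proof is very large. Wu and Yang also conjecture that one plane wave determines a \emph{connected} $C^2$ obstacle for $d=2,3$. We do not settle that conjecture. The Corollary shows that a proof of it must use connectedness even to exclude strictly nested obstacles.
\end{remark}

After a rotation and a dilation, we assume from now on that $k=1$ and $\omega_0=(1,0,\dots,0)$.

\section{The local problem}

Write $H_1(r)=|H_1(r)|e^{i\vartheta(r)}$. The modulus is strictly decreasing, $0<\vartheta'<1$, and $\vartheta\to\infty$. Fix an integer $m_0>\ell/\pi$, and for $a>0$ define $b=b(a)$ by $\vartheta(b)=\vartheta(a)+m_0\pi$. Then $b-a>\ell$. The function
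\begin{equation}\label{ua}
u_a=\big(J_1(r)+\tau(a)H_1(r)\big)e^{i\theta},\qquad \tau(a)=-\frac{J_1(a)}{H_1(a)}=-\frac{J_1(b)}{H_1(b)},
\end{equation}
vanishes on the circles $r=a$ and $r=b$. On them, by the Wronskian identity,
\begin{equation}\label{gammar}
r\partial_ru_a=\gamma_re^{i\theta},\qquad \gamma_r=-\frac{2i}{\pi H_1(r)} .
\end{equation}
Let $a_1$ be the first positive zero of $J_1$ and let $a_{l+1}=b(a_l)$. All the $a_l$ are simple zeros of $J_1$, so $\tau(a_l)=0$ and $\tau'(a_l)\ne0$.

The three statements of this section are proved in Section \ref{localproofs}.

\begin{lemma}\label{kernel}
Let $\mathcal C$ be a compact subset of $\{(X,X')\in\C^4:\Re Q>0\}$. For small $\eps$ the kernel $G_\eps$ is holomorphic near $\mathcal C$, and $G_\eps\to G_0$ uniformly on $\mathcal C$ as $\eps\to0$.
\end{lemma}

\begin{theorem}\label{local}
Let $I\subset\subset(0,\infty)$ be an open interval. There exist $\rho,\eta_0,\eps_0>0$ with the following property. To every $v\in\mathcal H$ with $\|v-\psi_1\|<\eta_0$, every $a\in I$ and every $\eps\in[0,\eps_0)$ one can assign strictly convex domains $E^-\subset\subset E^+\subset\subset B_\rho$, whose boundaries are real analytic and at distance greater than $\ell$, and measures $\mu^\pm$ with smooth densities on $\partial E^\pm$, such that:
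\begin{description}
\item[i)] $G_\eps\mu^-=G_\eps\mu^+$ in $\Pi_\eps\setminus\overline{E^+}$. If $\mathcal L_\eps v=0$ in $B_\rho$, then $v+G_\eps\mu^\pm=0$ on $\overline{E^\pm}$.
\item[ii)] The total variation of $\mu^+$ is bounded. In the norm of $C^1(\overline{B_\rho})^*$, $\mu^+$ is continuous in $(v,a)$, and as $\eps\to0$ it converges to its value at $\eps=0$, uniformly in $(v,a)$.
\item[iii)] For $\eps=0$ set $F(v,a)(\omega)=\int e^{-i\omega\cdot X}d\mu^+(X)$. Then $F$ is a $C^2$ map into $C(S^1)$, in the real sense, with bounded derivatives, and
\[
F(\psi_1,a)=-4\tau(a)e^{i\theta}.
\]
\end{description}
\end{theorem}

Up to a constant factor, $F(v,a)$ is the far-field pattern of $G_0\mu^\pm$.

\begin{proposition}\label{response}
There is an integer $l_0\ge3$ with the following property. Let $I\supset[a_1,a_{l_0}]$ and put $F_l'=\partial_vF(\psi_1,a_l)$. Let $j\ge1$, and let $f=\xi e^{i(1+j)\theta}$ or $f=\xi e^{i(1-j)\theta}$, with $|\xi|=1$. Then there exist $h_l=h_l^+\psi_{1+j}+h_l^-\psi_{1-j}$, $l=2,\dots,l_0$, such that
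\[
\sum_{l=2}^{l_0}(F_l'-F_1')h_l=f,\qquad |h_l^\pm|\le C^j(j!)^2,\qquad \|F_l'h_l\|_\infty+\|F_1'h_l\|_\infty\le C,
\]
where $C$ is independent of $j$ and $\xi$.
\end{proposition}

We fix such an interval $I$, and the corresponding $\rho$ and $\eta_0$, once and for all.

\section{Arrays}\label{arrays}

Here we state the two propositions on which the construction rests, and we deduce Theorem \ref{main} from them. The definitions refer to $\eps=0$.

A \emph{cell} consists of a center $y\in\R^2$, a number $c\in\C$ with $|c|=1$, and a closed ball $\mathcal K\subset\{v\in\mathcal H:\|v-c\psi_1\|<\eta_0\}$. Given $v\in\mathcal K$ and $a\in I$, we apply Theorem \ref{local} to $(\bar cv,a)$, multiply the measures by $c$, and translate the domains and the measures by $y$. We call the result the domains and the measures of the cell.

\begin{definition}\label{defarray}
An \emph{array} is a finite nonempty family of cells $(y_j,c_j,\mathcal K_j)$, $j=1,\dots,n$, with $|y_i-y_j|>10\rho$ for $i\ne j$, together with a continuous map
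\[
\mathbf a:\mathcal K_1\times\dots\times\mathcal K_n\to I^n .
\]
An element $\mathbf v=(v_1,\dots,v_n)$ of the product is a \emph{state}. In the state $\mathbf v$, we denote by $\mu_j^\pm$ the measures of the $j$-th cell for the data $(v_j,\mathbf a_j(\mathbf v))$.

The array is \emph{adapted} to an entire function $u$, with \emph{margin} $\eta>0$, if for every state and every $j$ the ball of $\mathcal H$ with radius $\eta$ and center
\begin{equation}\label{illum}
\Big(u+\sum_{i\ne j}G_0\mu_i^+\Big)(y_j+\cdot)
\end{equation}
is contained in $\mathcal K_j$.

The array has \emph{emission} $\chi\in\C$ in the direction $\omega$ if, for every state,
\[
\sum_j\int e^{-i\omega\cdot X}d\mu_j^+(X)=\chi .
\]
\end{definition}

The separation of the centers gives $\Re Q>0$ for $X\in y_j+\overline{\mathcal P_{2\rho}}$ and $X'\in y_i+\overline{B_\rho}$, $i\ne j$. Hence \eqref{illum} is holomorphic in $\mathcal P_{2\rho}$, and it is bounded there uniformly with respect to the state.

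\subsection{Arrays lit by many plane waves}

For a direction $\omega$, a sign $\sigma=\pm1$ and $t\in[0,1]$ we put
\[
w_{\omega,\sigma,t}=\sqrt t\,e_\omega+\sigma\sqrt{1-t}\,e_{-\omega}.
\]

\begin{proposition}\label{rich}
There exist an integer $P$, distinct directions $\pm\omega_1,\dots,\pm\omega_P$ and signs $\sigma_1,\dots,\sigma_P$ with the following property. For every $t\in[0,1]^P$ there is an array adapted to
\[
p+\sum_{s=1}^Pw_{\omega_s,\sigma_s,t_s}
\]
which has arbitrarily prescribed emissions in the $2P$ directions $\pm\omega_s$.
\end{proposition}

The proof occupies Section \ref{richproof}.

\subsection{Removal of two plane waves}

\begin{proposition}\label{removal}
Let $u$ be a finite linear combination of plane waves, $\omega$ a direction, $\sigma=\pm1$, and $\Theta$ a finite set of directions different from $\pm\omega$. Suppose that for every $t\in[0,1]$ there is an array adapted to $u+w_{\omega,\sigma,t}$ with arbitrarily prescribed emissions on $\Theta\cup\{\omega,-\omega\}$. Then there is an array adapted to $u$ with arbitrarily prescribed emissions on $\Theta$.
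\end{proposition}

This is proved in Section \ref{removalproof}. The set $\Theta$ may be empty.

\subsection{Proof of the main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We start from Proposition \ref{rich} and apply Proposition \ref{removal} successively to $\omega_P,\dots,\omega_1$. At the step which removes $\pm\omega_s$, we take $\Theta=\{\pm\omega_1,\dots,\pm\omega_{s-1}\}$ and we let $t_1,\dots,t_{s-1}$ be arbitrary. After $P$ steps we have an array adapted to $p$.

Let $\eps=0$ if $d=2$, and let $\eps>0$ be small if $d\ge3$. For a state $\mathbf v$, define the domains $E_j^\pm$ and the measures $\mu^\pm_{j,\eps}$ of the $j$-th cell as before, with the same map $\mathbf a$, but with the parameter $\eps_j=\eps/(1+\eps(y_j)_2)$ in Theorem \ref{local}. Set
\[
(\mathcal T\mathbf v)_j=\Big(p_\eps+\sum_{i\ne j}G_\eps\mu^+_{i,\eps}\Big)(y_j+\cdot).
\]
By Lemma \ref{kernel} and Theorem \ref{local} ii), as $\eps\to0$ this converges in $\mathcal H$ to \eqref{illum} with $u=p$, uniformly in $\mathbf v$. Since the margin is positive, for small $\eps$ the map $\mathcal T$ sends $\prod\mathcal K_j$ into itself. It is continuous. Its values are uniformly bounded holomorphic functions on $\mathcal P_{2\rho}$, so its range is relatively compact by Montel's theorem. By Schauder's theorem it has a fixed point $\mathbf v$.

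At the fixed point $\mathcal L_{\eps_j}v_j=0$ in $B_\rho$. Choose signs $\varsigma_1,\dots,\varsigma_n$ and put
\[
u=p_\eps+\sum_jG_\eps\mu^{\varsigma_j}_{j,\eps}.
\]
By the first part of Theorem \ref{local} i), outside $\bigcup\overline{E_j^+}$ the function $u$ does not depend on the signs. For the same reason, in $y_j+B_\rho$ we have $u=v_j(\cdot-y_j)+G_\eps\mu^{\varsigma_j}_{j,\eps}$. By the second part, $u=0$ on $\partial E_j^{\varsigma_j}$.

For $d=2$ let $D_j^\pm=E_j^\pm$ and $U=u$. For $d\ge3$ let $D_j^\pm$ be the solid of revolution with section $E_j^\pm\subset\subset\Pi_\eps$, and define $U$ by \eqref{lift}. The set $D=\bigcup D_j^{\varsigma_j}$ has a connected exterior, because the sections are disjoint compact convex sets. The function $U$ is the sum of $e^{ix_1}$ and of an outgoing single layer potential on $\partial D$, and it vanishes on $\partial D$. It is therefore the solution of \eqref{scatt}. Near infinity it does not depend on the signs, which proves ii). Property i) follows from Theorem \ref{local} and from the separation of the centers, since $\rho>\ell$.
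\end{proof}

\section{The local problem, proofs}\label{localproofs}

\subsection{The axisymmetric kernel}

\begin{proof}[Proof of Lemma \ref{kernel}]
Near $\mathcal C$ we have $\beta=1+O(\eps)$. Hence $\Re(Q+\beta^2s^2)>0$ for all $s\ge0$, and \eqref{Geps} is holomorphic. On $\Sigma_\eps$ the variable $s=|z|$ does not exceed $2/\eps$, so $(\beta-1)s$ is bounded. By Hankel's expansion, for $1\le s\le2/\eps$,
\[
\Gamma_d\big(\sqrt{Q+\beta^2s^2}\big)=e^{is}A(s),\qquad |A^{(j)}(s)|\le C_js^{-\frac{d-1}2-j},
\]
uniformly in $\eps$ and on $\mathcal C$. For functions of $s$, the surface measure is
\[
|S^{d-3}|\,s^{d-3}(1-\eps^2s^2/4)^{\frac{d-4}2}ds .
\]
Let $\phi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[3/2,\infty)$. For $1<R<1/(2\eps)$ we split the integral by means of
\[
1=\phi(s/R)+\big(\phi(\eps s)-\phi(s/R)\big)+\big(1-\phi(\eps s)\big).
\]
Repeated integration by parts in $s$ shows that the second part is $O(1/R)$, uniformly in $\eps$. After rescaling to the unit sphere, the third part is $\eps^{2-d+(d-1)/2}$ times an oscillatory integral with large parameter $1/\eps$ and with amplitude bounded in $C^\infty$. On the support of the amplitude the phase has one critical point, opposite to the origin, and this point is nondegenerate. Stationary phase gives a factor $\eps^{(d-2)/2}$, so the third part is $O(\eps^{1/2})$.

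As $\eps\to0$ the first part tends uniformly to
\[
\int_{\R^{d-2}}\phi(|z|/R)\,\Gamma_d\big(\sqrt{Q+|z|^2}\big)dz ,
\]
and as $R\to\infty$ this tends to $G_0$ by the method of descent. Indeed, the descent formula is absolutely convergent for wavenumbers with positive imaginary part, and the integration by parts above is uniform as the wavenumber tends to $1$.
\end{proof}

\subsection{The two nodal curves}

The conformal parametrization and the use of the flux identity below come from \cite{WY,Y}. The tent-shaped exponential weight, and the proof of the next Lemma, are taken from \cite[Section 1]{Y}.

\begin{lemma}\label{nich}
For $j\ge1$, the quotient $|H_{1+j}(r)|/|H_{1-j}(r)|$ is strictly decreasing in $r>0$.
\end{lemma}

\begin{proof}
Nicholson's formula states that
\[
|H_n(r)|^2=\frac8{\pi^2}\int_0^\infty K_0(2r\sinh t)\cosh(2nt)\,dt .
\]
The function $\phi=-xK_0'/K_0=xK_1/K_0$ satisfies $\phi>x$ and $\phi'=(\phi^2-x^2)/x>0$. Hence, for $r<r'$, the quotient $K_0(2r'\sinh t)/K_0(2r\sinh t)$ is strictly decreasing in $t$. The number $|H_n(r')/H_n(r)|^2$ is the mean of this quotient with weight $K_0(2r\sinh t)\cosh(2nt)$. Passing from $|n|=j-1$ to $n=j+1$ multiplies the weight by a strictly increasing function. By Chebyshev's inequality the mean strictly decreases.
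\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
For $a\in\overline I$ let $L=\log(b/a)$, and fix $\rho>2\max_{\overline I}be^{2L}$. We divide the proof into four parts.

\medskip
{\bf 1) The equations.} We work on the cylinder $\{\xi=x+i\theta:|x|\le2L\}$. Let $\mathcal B$ be the Banach algebra of the functions $f=\sum f_n(x)e^{in\theta}$, with $f_n$ continuous, normed by
\[
\|f\|=\sum_n\sup_xe^{|n|(2L-|x|)}|f_n(x)| .
\]
Let $\mathcal V$ be the space of those $V$ for which $V,\partial_xV,\partial_\theta V,\Delta V\in\mathcal B$. With $f=-\Delta V$, for $n\ne0$ we have
\begin{equation}\label{Vn}
V_n(x)=\int_{-2L}^{2L}\frac{e^{-|n||x-x'|}}{2|n|}f_n(x')dx'+\frac{\alpha_ne^{-|n|(2L+x)}+\beta_ne^{-|n|(2L-x)}}{|n|},
\end{equation}
where $2\alpha_n=(|n|V_n-V_n')(-2L)$ and $2\beta_n=(|n|V_n+V_n')(2L)$. For $n=0$ we use the kernel $-|x-x'|/2$ and the term $\alpha_0+\beta_0x$. Since $2L-|x|$ is $1$-Lipschitz, \eqref{Vn} identifies $\mathcal V$ with $\mathcal B\times\ell^1\times\ell^1$.

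Let $\mathcal G$ be the real Banach space of the functions $g=\sum g_ne^{n\xi}$ with $g_0\in\R$ and $\sum(1+|n|)e^{2L|n|}|g_n|<\infty$. Then $g,g'\in\mathcal B$. For small $g$ the map
\[
Z(\xi)=be^\xi(1+g(\xi))
\]
is a $C^1$ embedding of the closed cylinder into $B_\rho$, conformal in the interior. We look for $(V,g,\lambda)\in\mathcal V\times\mathcal G\times\R$ such that
\begin{equation}\label{system}
\left\{
\begin{array}{ll}
\Delta V+|Z'|^2(1+q_\eps\circ Z)V=0, & |x|<2L,\\
V=0, & x=-L,\\
V-i\lambda\gamma_be^{i\theta}=0, & x=0,\\
(\partial_x-i)\big(V-(v+W)\circ Z\big)=0, & x=2L,
\end{array}
\right.
\end{equation}
where, for $X$ outside the curve $Z(\{x=0\})$,
\begin{equation}\label{Wdef}
W(X)=\int_0^{2\pi}\Big(V\,\partial_x[G_\eps(X,Z)]-G_\eps(X,Z)\,\partial_xV\Big)\Big|_{x=0}d\theta .
\end{equation}
The first equation is taken in $\mathcal B$. The second and the third are taken with the norms $\sum(1+|n|)e^{L|n|}|\phi_n|$ and $\sum(1+|n|)e^{2L|n|}|\phi_n|$. The fourth is taken in the Wiener algebra, with norm $\sum|\phi_n|$. For $v=\psi_1$ and $\eps=0$ a solution is $(V_a,0,0)$, where $V_a(\xi)=u_a(be^\xi)$.

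To make the spaces independent of $a$, we use the variable $x/L$, the coordinates $(f,\alpha,\beta)$ on $\mathcal V$, and we multiply every Fourier coefficient by its exponential weight. Consider the map \eqref{Vn} and its first derivatives, the maps $g\mapsto g,g'\in\mathcal B$, the traces, and the product of $\mathcal B$. They are now given by sums and integrals in which $L$ enters only through harmless smooth factors and through factors $e^{-Ls}$ with $s\ge0$. For instance, the product of the modes $j$ and $n$ carries $s=(2-|x|/L)(|j|+|n|-|j+n|)$. Since $|\partial_L^me^{-Ls}|\le C_mL^{-m}$ for all $s\ge0$, these operators are smooth in $a$ in operator norm.

In the fourth equation, $v$ and $G_\eps$ are evaluated near compact sets on which they are holomorphic, because the curves $x=0$ and $x=2L$ are disjoint. By the holomorphic functional calculus in the Wiener algebras of $\T$ and $\T^2$, these compositions are analytic in the traces of $Z$ and $\overline Z$. Also, $q_\eps\circ Z$ is a power series in $\eps\Im Z$, of norm $O(\eps^2)$ in $\mathcal B$.

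Let $\mathcal F_\eps$ be the left hand side of \eqref{system}. We conclude that, on a ball about $(V_a,0,0)$ of radius independent of $a\in\overline I$, and for bounded $v$, $\mathcal F_\eps$ is smooth in $(V,g,\lambda,v,a)$ with bounded derivatives. By Lemma \ref{kernel}, $\mathcal F_\eps$ and its derivative in $(V,g,\lambda)$ converge uniformly as $\eps\to0$.

\medskip
{\bf 2) The linearized system.} Let $\mathcal D_a$ be the derivative of $\mathcal F_0$ in $(V,g,\lambda)$ at $(V_a,0,0)$, for $v=\psi_1$. For every small $g$, the function $u_a\circ Z$ solves the first and the fourth equation, with the same $W=\tau H_1e^{i\theta}$. We therefore write the variation of $V$ as
\[
\dot u+\Re g\,\partial_xV_a+\Im g\,\partial_\theta V_a ,
\]
which is a bounded invertible change of the unknowns. Then $\mathcal D_a(\dot u,g,\lambda)$ has the components
\begin{equation}\label{lin}
\begin{array}{ll}
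\Delta\dot u+b^2e^{2x}\dot u,\qquad & \big(\dot u+\gamma_ae^{i\theta}\Re g\big)\big|_{x=-L},\\[2pt]
\big(\dot u+\gamma_be^{i\theta}(\Re g-i\lambda)\big)\big|_{x=0},\qquad & (\partial_x-i)(\dot u-\dot W)\big|_{x=2L}.
\end{array}
\end{equation}
Here $\dot W$ is \eqref{Wdef} for $V=\dot u$ and $Z=be^\xi$. The system splits into blocks indexed by $j\ge0$. The $j$-th block involves $\dot u_{1\pm j}$ and $g_{\pm j}$, and also $\lambda$ if $j=0$. Once the ordinary differential equations are solved, each block is a square real linear system. It is thus invertible as soon as it is injective.

Consider an element of the kernel of a block. With $r=be^x$, each $\dot u_n$ is a combination of $J_n(r)$ and $H_n(r)$, and $\dot W$ is the Hankel part of $\dot u$. Since $rJ_n'-iJ_n\ne0$, the last condition gives $\dot u_n=w_nH_n(r)$.

If $j\ge1$, the function $e^{-i\theta}\dot u/\gamma_r$ is real for $r=a,b$. Hence
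\[
|w_{1+j}H_{1+j}(r)|=|w_{1-j}H_{1-j}(r)|,\qquad r=a,b,
\]
and Lemma \ref{nich} gives $\dot u=0$. Then $\Re g$ vanishes on two circles, so $g_{\pm j}=0$.

If $j=0$, by \eqref{gammar} we get $g_0-i\lambda=g_0H_1(b)^2/H_1(a)^2$. The last quotient is real and belongs to $(0,1)$. Hence $g_0=\lambda=w_1=0$.

\medskip
{\bf 3) The blocks with large $j$.} Suppose that the data of the $j$-th block have norm at most $1$, and let $\mathsf U$ be the norm of the solution. We write $\approx$ for equality up to $O(1+\mathsf U/j)$. Since $\|\dot u\|_{\mathcal B}=O(\mathsf U/j)$, the first equation gives $\|\Delta\dot u\|_{\mathcal B}\approx0$. The contribution of $\dot W$ to the last equation is $O(\mathsf U/j)$, because its kernel is smooth. Put
\[
A=\tfrac j2e^{2jL}\,\overline{g_{-j}},\qquad B=\tfrac j2e^{2jL}\big(g_j+\overline{g_{-j}}\big).
\]
We insert \eqref{Vn} in the three boundary conditions of \eqref{lin} and multiply by the respective weights. The last one gives $\beta_{1\pm j}\approx0$, and the other two give
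\[
\begin{array}{ll}
\alpha_{1+j}+\gamma_ae^{L}A\approx0,\qquad & \alpha_{1-j}+\gamma_ae^{-L}\overline A\approx0,\\[2pt]
\alpha_{1+j}+\gamma_be^{2L}B\approx0, & \alpha_{1-j}+\gamma_be^{-2L}\overline B\approx0 .
\end{array}
\]
Thus $e^L|\gamma_bB|\approx|\gamma_aA|\approx e^{-L}|\gamma_bB|$. Since $L>0$, it follows that $B$, $A$ and $\alpha_{1\pm j}$ are all $\approx0$. This means $\mathsf U\le C(1+\mathsf U/j)$, so the inverses of the blocks are uniformly bounded. All our norms are $\ell^1$ sums over the blocks. Therefore $\mathcal D_a$ is an isomorphism.

\medskip
{\bf 4) Conclusion.} By compactness $\mathcal D_a^{-1}$ is bounded on $\overline I$. If $\eta_0$ and $\eps_0$ are small, $\mathrm{Id}-\mathcal D_a^{-1}\mathcal F_\eps$ is a contraction of a small ball about $(V_a,0,0)$, uniformly in the parameters. Its fixed point solves \eqref{system}. It is smooth in $(v,a)$, with bounded derivatives, and it converges uniformly as $\eps\to0$.

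The first equation has a real coefficient and $V=0$ at $x=-L$. Hence
\[
0=\Im\int_0^{2\pi}\overline V\,\partial_xV\big|_{x=0}\,d\theta=-\lambda\,\Re\int_0^{2\pi}\overline{\gamma_b}\,e^{-i\theta}\partial_xV\big|_{x=0}\,d\theta .
\]
The last integral is close to $2\pi|\gamma_b|^2$, so $\lambda=0$.

Let $E^-$, $E^+$, $\Omega$ be the domains bounded by the images under $Z$ of the circles $x=-L$, $x=0$, $x=2L$. The first two boundaries are analytic and $C^2$ close to the circles of radii $a$ and $b$, which gives the geometric properties. The function $u=V\circ Z^{-1}$ solves $\mathcal L_\eps u=0$ and vanishes on $\partial E^\pm$. Let $\mu^\pm=-\partial_\nu u\,dS$ on $\partial E^\pm$, where $\nu$ is the outer normal. Green's formula in $E^+\setminus\overline{E^-}$ gives $G_\eps\mu^-=G_\eps\mu^+=W$ outside $\overline{E^+}$.

Suppose that $\mathcal L_\eps v=0$. Then the functions
\[
z^\pm=u\,\mathbf 1_{\Omega\setminus E^\pm}-G_\eps\mu^\pm-v
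\]
solve $\mathcal L_\eps z^\pm=0$ in $\Omega$. By the fourth equation, $|Z'|\partial_\nu z^\pm=iz^\pm$ on $\partial\Omega$. The imaginary part of Green's identity shows that their Cauchy data vanish, so $z^\pm=0$ by unique continuation. This proves i).

The measure $\mu^+$ is the image of $-\partial_xV(0,\theta)d\theta$ under $\theta\mapsto Z(i\theta)$. This gives ii) and the regularity in iii). Finally,
\begin{equation}\label{farH}
G_0\mu=H_n(r)e^{in\theta}\ \mbox{ for large }r\quad\Longrightarrow\quad \int e^{-i\omega\cdot X}d\mu=4(-i)^{n+1}e^{in\theta},
\end{equation}
where on the right $\theta$ is the angle of $\omega$. Together with \eqref{ua} this gives the value of $F(\psi_1,a)$.
\end{proof}

\subsection{The linear response}

\begin{proof}[Proof of Proposition \ref{response}]
Let $a=a_l$, so that $b=a_{l+1}$ and $\gamma_a,\gamma_b$ are real. We differentiate \eqref{system} in the direction $h=h^+\psi_{1+j}+h^-\psi_{1-j}$. As in part 2) above we find $\dot u=h+\dot W$, with
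\[
\dot W=w^+H_{1+j}(r)e^{i(1+j)\theta}+w^-H_{1-j}(r)e^{i(1-j)\theta},
\]
and $e^{-i\theta}\dot u$ is real on both circles. Put $\mathbf h=(h^+,-\overline{h^-})^T$ and $\mathbf w=(w^+,-\overline{w^-})^T$. Let $\mathbf H_l$ and $\mathbf J_l$ be the $2\times2$ matrices whose rows are, respectively,
\[
\big(H_{1+j}(r),\overline{H_{1-j}(r)}\big),\qquad \big(J_{1+j}(r),J_{1-j}(r)\big),\qquad r=a_l,\ a_{l+1}.
\]
By Lemma \ref{nich} $\mathbf H_l$ is invertible, and the reality conditions read
\[
\mathbf w=T_l\mathbf h,\qquad T_l=-\mathbf H_l^{-1}\mathbf J_l .
\]
By \eqref{farH}, the two Fourier coefficients of $F_l'h$ are $w^\pm$ times constants of modulus $4$ which do not depend on $l$. The matrices $T_l$ are defined for all $l\ge1$, independently of $I$.

\medskip
{\bf Large $j$.} For fixed $r$ and $j\to\infty$, each of the quotients $J_{1+j}/J_{1-j}$ and $\overline{H_{1-j}}/H_{1+j}$ is asymptotic to $\pm r^2/(4j^2)$, with a sign independent of $r$. Moreover
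\[
\Big|\frac{J_{1-j}(r)}{H_{1+j}(r)}\Big|\sim\frac{\pi(r/2)^{2j}}{j!(j-1)!}.
\]
Divide the rows of $\mathbf H_l$ by $H_{1+j}(r)$ and those of $\mathbf J_l$ by $J_{1-j}(r)$. The resulting matrices are bounded, and their inverses are $O(j^2)$. Hence
\[
\|T_1\|\le Cj^2\frac{(a_2/2)^{2j}}{j!(j-1)!},\qquad \|T_3^{-1}\|\le Cj^2\frac{j!(j-1)!}{(a_3/2)^{2j}},
\]
and $\|T_1T_3^{-1}\|\to0$. For large $j$ the equation $(T_3-T_1)\mathbf h=\mathbf w$ therefore has the solution $\mathbf h=T_3^{-1}(1-T_1T_3^{-1})^{-1}\mathbf w$. It satisfies $|\mathbf h|\le C^j(j!)^2|\mathbf w|$ and $|T_3\mathbf h|+|T_1\mathbf h|\le C|\mathbf w|$. This proves the assertion for large $j$, with $h_l=0$ for $l\ne3$.

\medskip
{\bf Fixed $j$.} Only finitely many $j$ remain. It suffices to show, for each of them, that the ranges of the matrices $T_l-T_1$, $l\ge2$, span $\C^2$. Then $l_0$ can be chosen accordingly.

Otherwise there is a row vector $\xi\ne0$ such that $\xi T_l=\xi'$ is independent of $l$. Consider the rows
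\[
R_l=\big(H_{1+j},\overline{H_{1-j}},J_{1+j},J_{1-j}\big)(a_l)\in\C^4 .
\]
The vector $(\xi,-\xi')=\xi\mathbf H_l^{-1}(\mathbf H_l,\mathbf J_l)$ is a combination of $R_l$ and $R_{l+1}$ for every $l$. By Lemma \ref{nich} no two rows are parallel, so this vector is parallel to at most one of them. For large $l$, it follows that $R_{l+1}$ belongs to the span of $(\xi,-\xi')$ and $R_l$. So all the $R_l$ with $l$ large lie in one plane.

Put $\varrho_\pm=i^{\pm j}H_{1\pm j}/H_1$. Since $H_1(a_l)$ is purely imaginary, we have shown that the four functions $\Re\varrho_\pm$, $\Im\varrho_\pm$, restricted to the large $a_l$, span a space of dimension at most two. On the other hand, Hankel's expansion gives
\[
\varrho_\pm(r)=1+\frac{ib_\pm}r+\frac{b_\pm-b_\pm^2}{2r^2}+O(r^{-3}),\qquad b_\pm=\frac{j^2\pm2j}2 .
\]
Thus $\Re\varrho_+\sim1$ and $\Im\varrho_+\sim b_+/r$, with $b_+\ne0$. If $j\ge2$, then
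\[
\Re\varrho_+-\Re\varrho_-\sim j(1-j^2)r^{-2}.
\]
If $j=1$, the recurrence relation gives $\varrho_+=\varrho_-+2i/r$, and one more term of the expansion gives $\Im\varrho_-=-\frac1{2r}+\frac3{8r^3}+O(r^{-4})$. Hence
\[
\Im\varrho_++3\Im\varrho_-\sim\tfrac32r^{-3}.
\]
In both cases the span contains three functions with different orders of decay, a contradiction.
\end{proof}

\section{Proof of Proposition \ref{rich}}\label{richproof}

Let directions $\omega_s$ with angles $\theta_s$, signs $\sigma_s$ and numbers $t_s\in[0,1]$ be given, $s=1,\dots,P$. Put $r_s=\sqrt{t_s}$ and $r_s'=\sigma_s\sqrt{1-t_s}$. For $\zeta\in\C^P$ let
\[
\nu_\zeta=\sum_s\big(r_s\zeta_s\,\delta_{\theta_s}+r_s'\overline{\zeta_s}\,\delta_{\theta_s+\pi}\big),\qquad v_\zeta=p+\int e_\omega\,d\nu_\zeta(\omega).
\]
If $e^{iy_1}=1$ and $e^{i\omega_s\cdot y}=\zeta_s$, then $v_\zeta$ is the field of Proposition \ref{rich} as seen from the point $y$.

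We regard $\T$ as the unit circle of $\C$. A triple $(\zeta,c,a)\in\T^P\times\T\times I$ is called \emph{admissible} if $\|v_\zeta-c\psi_1\|<\eta_0$. This condition does not involve $a$. For such a triple we set
\begin{equation}\label{chi}
\chi(\zeta,c,a)=c\,\big(\overline{\zeta_s}F(\theta_s),\ \zeta_sF(\theta_s+\pi)\big)_{s=1}^P\in\C^{2P},\qquad F=F(\bar cv_\zeta,a).
\end{equation}
This is the contribution of a cell centered at $y$ to the emissions.

We first allow the directions to be repeated, and we separate them at the end. Let $K$ be a large integer and
\[
N=20K,\qquad m=2N+1,\qquad S=17m^24^m .
\]
A \emph{block} is a set of $2m$ indices $s$ for which $(\theta_s,\sigma_s)$ runs through all the pairs $(\pi j/m,\pm1)$, $0\le j<m$. We take $2S+2$ disjoint blocks, so that $P=2m(2S+2)$.

\subsection{The choice of the phases}

Consider the real linear map
\[
\Phi:\C^P\to\C^m,\qquad \Phi\zeta=(\hat\nu_\zeta(n))_{|n|\le N}=\sum_s\Phi_s\zeta_s .
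\]
We give $\C^m$ its real Euclidean scalar product. Note that $\|\Phi_s\|\le2\sqrt m$. A \emph{phase vector on} a set of indices is a vector $\zeta$ with $|\zeta_s|=1$ on that set and $\zeta_s=0$ elsewhere. The second part of the next Lemma is in the spirit of the Shapley--Folkman theorem \cite{St}.

\begin{lemma}\label{cover}
The following hold for every $t\in[0,1]^P$.
\begin{description}
\item[i)] The restriction of $\Phi$ to any block has a real linear right inverse of norm at most $4^m$.
\item[ii)] If $w\in\C^m$ and $|w|\le8m^2$, then on any union of at least $S$ blocks there is a phase vector $\zeta$ with $\Phi\zeta=w$.
\end{description}
\end{lemma}

\begin{proof}
Identify $q\in\C^m$ with $q(\theta)=\sum_{|n|\le N}q_ne^{in\theta}$. Then
\[
\Phi_s^*q=r_sq(\theta_s)+r_s'\,\overline{q(\theta_s+\pi)} .
\]
Each angle occurs in a block with both signs. For one of the two indices the cross term in $|\Phi_s^*q|^2$ is nonnegative, and then $|\Phi_s^*q|\ge\min\{|q(\theta_s)|,|q(\theta_s+\pi)|\}$. Hence the maximum of $|\Phi_s^*q|$ over the block bounds $|q(\theta)|$ at $m$ distinct $2m$-th roots of unity.

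We interpolate the polynomial $z^N\sum q_nz^n$, of degree at most $m-1$, at these nodes. In Lagrange's formula the coefficients of each numerator have $\ell^1$ norm at most $2^{m-1}$. Each denominator is at least $2m\,2^{-m}$ in modulus, because the product of the distances from one root to all the others is $2m$, and $m$ factors not exceeding $2$ are omitted. Therefore
\begin{equation}\label{adj}
|q|\le4^m\max_{s\in\mathrm{block}}|\Phi_s^*q|,
\end{equation}
which implies i).

To prove ii), let $\zeta$ minimize $|\Phi\zeta-w|$ among the phase vectors on the given set, and suppose that $q=\Phi\zeta-w\ne0$. Replace $\zeta_s$ by $\zeta_se^{ix_s}$. The first order condition is $\langle q,\Phi_s(i\zeta_s)\rangle=0$, so that
\[
b_s:=\langle q,\Phi_s\zeta_s\rangle=\pm|\Phi_s^*q| .
\]
If more than $2m$ of the $b_s$ were positive, there would be a real vector $x\ne0$, supported on these indices, with $\sum x_s\Phi_s(i\zeta_s)=0$. The second order term of $|\Phi\zeta-w|^2$ in this direction would be $-\sum b_sx_s^2<0$, contradicting minimality. Hence at most $2m$ of the $b_s$ are positive, and by \eqref{adj}
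\[
-8m^2|q|\le|q|^2+\langle q,w\rangle=\sum b_s\le\big(-S4^{-m}+8m^{3/2}\big)|q| .
\]
This is impossible by the choice of $S$.
\end{proof}

\subsection{The set of emissions}

\begin{lemma}\label{key}
If $K$ is large enough, then for every $t\in[0,1]^P$ the following hold, as $(\zeta,c,a)$ ranges over the admissible triples.
\begin{description}
\item[i)] The convex cone generated by the vectors $\chi(\zeta,c,a)$ is $\C^{2P}$.
\item[ii)] The vectors $\partial_a\chi(\zeta,c,a)$ span $\C^{2P}$ over $\R$.
\end{description}
\end{lemma}

\begin{proof}
For $\lambda=(\lambda_s^+,\lambda_s^-)\in\C^{2P}$ and $f\in C(S^1)$ let
\begin{gather*}
\Lambda(\zeta;f)=\sum_s\big(\lambda_s^+\overline{\zeta_s}f(\theta_s)+\lambda_s^-\zeta_sf(\theta_s+\pi)\big),\\
\Psi(\zeta,c,a)=\Re\big(c\,\Lambda(\zeta;F(\bar cv_\zeta,a))\big).
\end{gather*}
If i) or ii) fails, there is $\lambda$ with $\max|\lambda_s^\pm|=1$ such that, on the admissible triples,
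\begin{equation}\label{alt}
\mbox{either $\Psi\ge0$ everywhere, or $\Psi$ is independent of $a$.}
\end{equation}
We show that this is impossible for large $K$.

Put $\kappa=1/K!$. We write $O^*(A)$ for a quantity bounded by $C^KA$, with $C$ independent of $K$, $t$ and $\lambda$. Thus $P=O^*(1)$, whereas $O^*(\kappa^\alpha)\to0$ as $K\to\infty$ for every $\alpha>0$. For $|c|=1$ let
\[
\nu^c=-\frac{ic}{2\pi}e^{i\theta}d\theta-\delta_0,\qquad w^c=(\widehat{\nu^c}(n))_{|n|\le N}.
\]
By \eqref{JA}, $p+\int e_\omega d\nu^c=c\psi_1$. By Lemma \ref{cover}, for every $B\in\C^m$ with $|B|\le1$ there is $\zeta\in\T^P$ such that
\begin{equation}\label{target}
\Phi\zeta=w^c+cB .
\end{equation}
By \eqref{psin}, \eqref{JA} and the inequality $N!\ge(K!)^{20}$, every such $\zeta$ satisfies
\begin{equation}\label{pattern}
\bar cv_\zeta=\psi_1+\sum_{|n|\le N}i^nB_n\psi_n+O^*(\kappa^{20})\qquad\mbox{in }\mathcal H .
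\end{equation}

\medskip
{\bf 1) Variation of the radius.} Write $\Lambda_0\zeta=\Lambda(\zeta;e^{i\theta})$. This is a real linear function of $\zeta\in\C^P$. Suppose that $B_n=0$ for $|n|\le K$. Then \eqref{pattern} gives $\bar cv_\zeta=\psi_1+O^*(\kappa)$, so the triple is admissible. By Theorem \ref{local} iii), with $c_1=-4\tau'(a_1)\ne0$,
\[
\Psi(\zeta,c,a_1\pm\sqrt\kappa)=\pm\sqrt\kappa\,\Re(cc_1\Lambda_0\zeta)+O^*(\kappa).
\]
In both cases of \eqref{alt} we obtain, for all $\zeta\in\T^P$ which satisfy \eqref{target} with such a $B$,
\begin{equation}\label{first}
\Re(cc_1\Lambda_0\zeta)=O^*(\sqrt\kappa).
\end{equation}

\medskip
{\bf 2) The form of $\lambda$.} Let $\zeta$ be a phase vector on a union of $S+2$ blocks, with $\Phi\zeta=0$. On the other $S$ blocks choose a phase vector $\zeta'$ with $\Phi\zeta'=w^c$. We apply \eqref{first} to $\zeta'+\zeta$ and to $\zeta'-\zeta$, and subtract. Doing this for $c=1$ and $c=i$, we get
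\begin{equation}\label{closed}
\Lambda_0\zeta=O^*(\sqrt\kappa).
\end{equation}

Now let $\xi\in\ker\Phi$ be supported in two blocks, with $\max|\xi_s|\le2$. Write $\xi=\zeta^1+\zeta^2$, where $\zeta^1,\zeta^2$ are phase vectors on these two blocks. On $S$ other blocks choose a phase vector $\zeta^3$ with $\Phi\zeta^3=-\Phi\zeta^1$. Then \eqref{closed} applies to $\zeta^1+\zeta^3$ and to $\zeta^2-\zeta^3$. Adding, we find $\Lambda_0\xi=O^*(\sqrt\kappa)$.

Let $R$ be the right inverse of $\Phi$ on the first block, and let $\mathsf q=\Lambda_0R$. If $\xi$ has a single nonzero entry, then $\xi-R\Phi\xi$ belongs to $\ker\Phi$ and is supported in two blocks. By homogeneity, and then by summation over the entries,
\begin{equation}\label{factor}
\Lambda_0\xi=\mathsf q(\Phi\xi)+O^*(\sqrt\kappa\max|\xi_s|)\qquad\mbox{for all }\xi\in\C^P .
\end{equation}
Since $\mathsf q:\C^m\to\C$ is real linear, it has the form $\mathsf q(w)=\sum_n(q_{1,n}\overline{w_n}+q_{2,-n}w_n)$, with coefficients $O^*(1)$.

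Compare \eqref{first} for a general $B$ with \eqref{first} for $B=0$. By \eqref{factor}, $\Re(cc_1\mathsf q(cB))=O^*(\sqrt\kappa)$ for all $c$ and all $B$ supported in $|n|>K$ with $|B|\le1$. Hence the coefficients of $\mathsf q$ with $|n|>K$ are $O^*(\sqrt\kappa)$. We discard them and set
\[
q_1(\theta)=\sum_{|n|\le K}q_{1,n}e^{in\theta},\qquad q_2(\theta)=\sum_{|n|\le K}q_{2,n}e^{in\theta}.
\]
Then \eqref{factor} holds with $\int q_1d\overline{\nu_\xi}+\int q_2d\nu_\xi$ in place of $\mathsf q(\Phi\xi)$. Comparing the coefficients of $\overline{\xi_s}$ and of $\xi_s$, we obtain
\begin{equation}\label{lambda}
\begin{array}{rcl}
\lambda_s^+e^{i\theta_s}&=&r_sq_1(\theta_s)+r_s'q_2(\theta_s+\pi)+O^*(\sqrt\kappa),\\[2pt]
\lambda_s^-e^{i(\theta_s+\pi)}&=&r_s'q_1(\theta_s+\pi)+r_sq_2(\theta_s)+O^*(\sqrt\kappa).
\end{array}
\end{equation}
Consequently, for $\zeta\in\T^P$ and $\varphi\in C(S^1)$,
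\begin{equation}\label{repr}
\Lambda(\zeta;e^{i\theta}\varphi)=\int\varphi\,q_1\,d\overline{\nu_\zeta}+\int\varphi(\cdot+\pi)\,q_2\,d\nu_\zeta+O^*(\sqrt\kappa\,\|\varphi\|_\infty).
\end{equation}

\medskip
{\bf 3) Variation of the illumination.} Define the complex linear functional
\[
\mathcal M_c(\varphi)=c\int\varphi\,q_1\,d\overline{\nu^c}+c\int\varphi(\cdot+\pi)\,q_2\,d\nu^c .
\]
Let $1\le j\le K+1$, and let $h=h_l$ be one of the functions of Proposition \ref{response}. Its coefficients are $O^*(\kappa^{-2})$. By \eqref{pattern} we can choose $B=O^*(\kappa^8)$ and $\zeta^\pm\in\T^P$, with $\Phi\zeta^\pm=w^c\pm cB$, such that
\[
\bar cv_{\zeta^\pm}=\psi_1\pm\kappa^{10}h+O^*(\kappa^{20}).
\]
Let $l'\in\{1,l\}$. Since $F(\psi_1,a_{l'})=0$, Taylor's formula gives
\[
F(\bar cv_{\zeta^\pm},a_{l'})=\pm\kappa^{10}F'_{l'}h+O^*(\kappa^{16}).
\]
The function $\varphi_{l'}=e^{-i\theta}F'_{l'}h$ is a trigonometric polynomial of degree at most $K+1$, and it is bounded by $C$. Since $2K+1\le N$, for $\varphi=\varphi_{l'}$ the integrals in \eqref{repr} depend only on $\Phi\zeta$. Replacing $\nu_{\zeta^\pm}$ by $\nu^c$ thus changes them by $O^*(\kappa^8)$. Therefore
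\[
\kappa^{-10}\,\Psi(\zeta^\pm,c,a_{l'})=\pm\Re\mathcal M_c(\varphi_{l'})+O^*(\sqrt\kappa).
\]
In both cases of \eqref{alt} it follows that $\Re\mathcal M_c(\varphi_l-\varphi_1)=O^*(\sqrt\kappa)$. We sum over $l$ and use Proposition \ref{response} with $\xi=1$ and $\xi=i$. This gives
\[
\mathcal M_c(e^{ij\theta})=O^*(\sqrt\kappa),\qquad 0<|j|\le K+1,\quad |c|=1 .
\]
On the other hand, by the definition of $\nu^c$,
\[
\mathcal M_c(e^{ij\theta})=iq_{1,1-j}-c\big(q_1(0)+(-1)^jq_2(0)\big)-i(-1)^jc^2q_{2,-1-j}.
\]
Each coefficient of this polynomial in $c$ is thus $O^*(\sqrt\kappa)$. The first and the last one control all the Fourier coefficients of $q_1$ and $q_2$, except $q_{1,1}$ and $q_{2,-1}$. The middle one, for $j=1,2$, controls $q_1(0)$ and $q_2(0)$, and hence also these two coefficients. Now \eqref{lambda} gives $1=\max|\lambda_s^\pm|=O^*(\sqrt\kappa)$, which is false for large $K$.
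\end{proof}

\subsection{Construction of the array}

\begin{proof}[Proof of Proposition \ref{rich}]
Fix $K$ as in Lemma \ref{key}. For a given $t$, finitely many admissible triples suffice for i) and ii). The admissibility of these triples and the two spanning properties persist under small changes of $t$ and of the directions. Since $[0,1]^P$ is compact, Lemma \ref{key} remains true for all $t$ when the directions vary in a small neighborhood of those chosen above. In this neighborhood we choose them so that the vectors $(1,0),\omega_1,\dots,\omega_P$ are linearly independent over $\mathbb Q$. This excludes only a null set, and it makes the $\pm\omega_s$ distinct. By Kronecker's theorem, the map
\begin{equation}\label{kron}
\R^2\ni y\mapsto\big(p(y),e^{i\omega_1\cdot y},\dots,e^{i\omega_P\cdot y}\big)\in\T^{P+1}
\end{equation}
takes values in any given nonempty open set on an unbounded set of points $y$.

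Fix $t$ and the prescribed emissions $\chi^*\in\C^{2P}$. We claim that there is a finite list of admissible triples $(\zeta^j,c_j,a^j)$ such that
\begin{equation}\label{list}
\sum_j\chi(\zeta^j,c_j,a^j)=\chi^*,\qquad \operatorname{span}_\R\{\partial_a\chi(\zeta^j,c_j,a^j)\}=\C^{2P}.
\end{equation}
Take a list with the second property. Under small changes of its radii $a^j$ this property persists, and the sum fills a ball, say with center $\chi^0$ and radius $r_0>0$. With $M$ copies of the list, the sum fills the ball with center $M\chi^0$ and radius $Mr_0$. By Lemma \ref{key} i), there is a finite set of vectors $\chi$ which generates $\C^{2P}$ as a cone. Rounding coefficients, we see that their combinations with nonnegative integer coefficients come within a fixed distance $R_0$ of every point. We take $Mr_0>R_0$ and add a combination which is within $R_0$ of $\chi^*-M\chi^0$. This proves the claim.

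Consider now the equation
\begin{equation}\label{feedback}
\sum_jc_j\Big(\overline{z^j_s}\,F(\overline{c_j}v_j,\mathbf a_j)(\omega_s),\ z_s^j\,F(\overline{c_j}v_j,\mathbf a_j)(-\omega_s)\Big)_{s=1}^P=\chi^*
\end{equation}
for the unknown radii $\mathbf a_j\in I$. By \eqref{list} and the implicit function theorem, there is $\eta>0$ such that \eqref{feedback} has a solution which depends continuously on $(v_j,z^j)_j$, for $\|v_j-v_{\zeta^j}\|\le2\eta$ and $|z^j-\zeta^j|\le\eta$. Let $\mathcal K_j$ be the closed ball of radius $2\eta$ about $v_{\zeta^j}$. We take $\eta$ so small that $\mathcal K_j\subset\{\|v-c_j\psi_1\|<\eta_0\}$.

Let $u=p+\sum w_{\omega_s,\sigma_s,t_s}$. Using \eqref{kron}, we choose the centers $y_j$ so that $z^j=(e^{i\omega_s\cdot y_j})_s$ satisfies $|z^j-\zeta^j|\le\eta$, and so that $\|u(y_j+\cdot)-v_{\zeta^j}\|<\eta/2$. They can be taken arbitrarily far apart. The measures $\mu_i^+$ are bounded and $G_0$ decays, so we may also arrange that the sum over $i\ne j$ in \eqref{illum} has norm less than $\eta/2$ in every state. With the map $\mathbf a$ given by \eqref{feedback}, the array is adapted to $u$ with margin $\eta$, and its emissions are $\chi^*$.
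\end{proof}

\section{Proof of Proposition \ref{removal}}\label{removalproof}

The mechanism is the coherent growth of a wave which travels along a row of scatterers. It is familiar from the Rayleigh--Wood anomalies of gratings.

\begin{proof}[Proof of Proposition \ref{removal}]
Put $u_t=u+w_{\omega,\sigma,t}$ and $c_0=e^{i\pi/4}/\sqrt{8\pi}$. For every $t\in[0,1]$ choose an array adapted to $u_t$ with emissions
\begin{equation}\label{emis}
\frac1{2c_0}\ \mbox{ in the direction }\omega,\qquad \frac\sigma{2c_0}\ \mbox{ in the direction }-\omega,
\end{equation}
and $0$ on $\Theta$. Such an array remains adapted to $u_{t'}$, with half the margin, for $t'$ near $t$. By compactness, finitely many of them serve for all $t$, with a common margin $\eta>0$. Choose one more array $\mathcal A_0$, adapted to $u_0$, with the emissions \eqref{emis} and with the prescribed emissions on $\Theta$. We may assume that it also has margin $\eta$. Fix $R$ such that $y_j+\mathcal P_\rho\subset\mathcal P_R$ for all the centers $y_j$ of these finitely many arrays.

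For $\delta>0$, let $Y_\delta$ be the set of the points $y\in\R^2$ such that $|e^{i\omega'\cdot y}-1|<\delta$ for $\omega'=\omega$ and for all the directions $\omega'$ of the plane waves in $u$. By Bohr's theorem on almost periods there is $R_\delta$ such that every disk of radius $R_\delta$ meets $Y_\delta$.

Let $n$ be a large integer. Put $z_0=0$, and choose
\[
z_l\in Y_\delta,\qquad |z_l-ln\omega|\le R_\delta,\qquad l=1,\dots,n .
\]
For $l\ge1$ let $\mathcal A_l$ be one of our arrays with zero emissions on $\Theta$, adapted to $u_{l/n}$ with margin $\eta$. Let $\mathcal A$ be the union of the translates $z_l+\mathcal A_l$, $l=0,\dots,n$. Each of them keeps its own map $\mathbf a$, which depends only on its own state. For large $n$, $\mathcal A$ is an array. A translation multiplies emissions by unimodular factors, and $\mathcal A_0$ has not been moved. So $\mathcal A$ has the prescribed emissions on $\Theta$.

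It remains to show that $\mathcal A$ is adapted to $u$. Fix a state, and let $W_l$ be the sum of the potentials $G_0\mu_j^+$ over the cells of $z_l+\mathcal A_l$. For $l'\ne l$, $X\in\mathcal P_R$ and $X'\in B_R$, the asymptotic formula for $H_0$ gives
\[
G_0(z_l+X,z_{l'}+X')=\frac{c_0\,e^{\pm i\omega\cdot(z_l-z_{l'}+X-X')}}{(n|l-l'|)^{1/2}}+O_\delta\big((n|l-l'|)^{-3/2}\big),
\]
where $\pm$ is the sign of $l-l'$. We integrate in $X'$ against the measures of $\mathcal A_{l'}$. Their total variation is bounded, and \eqref{emis} holds in every state. Hence, uniformly on $\mathcal P_R$,
\[
W_{l'}(z_l+\cdot)=\frac{1+O(\delta)}{2(n|l-l'|)^{1/2}}\,E+O_\delta\big((n|l-l'|)^{-3/2}\big),\qquad
E=\left\{\begin{array}{ll}e_\omega,&l'<l,\\ \sigma e_{-\omega},&l'>l.\end{array}\right.
\]
For $0\le l\le n$ we have $\frac12\sum_{j=1}^l(nj)^{-1/2}=\sqrt{l/n}+O(n^{-1/2})$. Also $u(z_l+\cdot)=u+O(\delta)$ on $\mathcal P_R$. Summing over $l'$, we obtain
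\[
\sup_{\mathcal P_R}\Big|\Big(u+\sum_{l'\ne l}W_{l'}\Big)(z_l+\cdot)-u_{l/n}\Big|\le C\delta+C_\delta\,n^{-1/2}.
\]
Neither constant depends on $n$, on $l$ or on the state, and $C$ does not depend on $\delta$. We choose first $\delta$ and then $n$ so that the right hand side is less than $\eta/2$. Since $\mathcal A_l$ is adapted to $u_{l/n}$ with margin $\eta$, the array $\mathcal A$ is adapted to $u$ with margin $\eta/2$.
\end{proof}

\end{document}
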